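\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Berry--Esseen Bounds for Cube Root Asymptotics\\ with an Application to the Maximum Score Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Manski's maximum score estimator converges to its Kim--Pollard limit at the rate $n^{-1/3}$, up to a logarithmic factor, uniformly over convex sets and in every fixed dimension. For the centre of the set of maximizers the same bound holds in total variation. The exponent $1/3$ is optimal. The main tool is a Gaussian approximation for the location of a maximum, which rests on concentration inequalities for near ties.
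\end{abstract}

\section{Introduction}

Let $(Y_i,U_i,X_i)$, $1\le i\le n$, be independent copies of a random element $(Y,U,X)$ of $\{-1,1\}\times\R\times\R^d$. Suppose that the sign of $U+\ip{X}{\theta_0}$ is a best predictor of $Y$. A \emph{maximum score estimator} \cite{Man} of $\theta_0$ is any maximizer $\hat\theta_n$ of
\begin{equation}\label{eq:score}
 \theta\mapsto\sum_{i=1}^nY_i\I\{U_i+\ip{X_i}{\theta}\ge0\}.
\end{equation}
Equivalently, $\hat\theta_n$ minimizes the empirical classification error over these half-spaces. It is the standard multivariate example of cube root asymptotics: Kim and Pollard \cite{KP} showed that $n^{1/3}(\hat\theta_n-\theta_0)$ converges in distribution to the maximizer $s^*$ of a Gaussian field with a quadratic drift. We ask how fast this convergence is.

A regular M-estimator is a linear statistic plus a small remainder. Shao and Zhang \cite{SZ} used this decomposition and a randomized concentration inequality, extending those of \cite{CS,CF}, to obtain Berry--Esseen bounds over convex sets. Cube root estimators admit no such decomposition, and much less is known about them. The closest result is due to Han and Kato \cite{HK}. They obtained the rate $n^{-1/3}$, up to logarithms, for isotonic regression, where the limit is described by one-dimensional Brownian motion. In higher dimensions, the available uniform couplings of empirical processes over half-spaces deteriorate with the dimension \cite{Mas}. Cattaneo, Cox, Jansson and Nagasawa \cite{CCJN} proved that limits such as $s^*$ have continuous distribution functions. Gaussian approximations for maximizers of general empirical processes are studied in \cite{IO,BFZ}. Sharp or nearly sharp approximations for the \emph{value} of a maximum under arbitrary covariance appeared recently in \cite{CCKK26,LM}. To our knowledge, none of these works gives the rate of convergence for \eqref{eq:score}.

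We determine this rate up to a logarithmic factor. Under the conditions of Section 3,
\[
 \sup_{A\text{ convex}}\bigl|\Pp\bigl(n^{1/3}(\hat\theta_n-\theta_0)\in A\bigr)-\Pp(s^*\in A)\bigr|\le Cn^{-1/3}(\log n)^{c}
\]
for every $d\ge1$ and every choice of maximizer, and the exponent $1/3$ cannot be increased.

The starting point is the idea behind the concentration inequality of \cite{SZ}. For a sum $W$ of independent centred vectors and a monotone vector field $f$, leaving out one summand at a time expresses $\E\ip{W}{f(W)}$ as a sum of nonnegative terms. An upper bound on this expectation then limits how often $W$ visits the region where $f$ varies. In \cite{SZ}, $f$ is built from projections and the region is a shell around a convex set. We take $f$ to be the gradient of a smoothed maximum, so that the region consists of near ties between distant indices. Combined with log-concavity, the resulting inequality allows us to replace the summands by Gaussian ones while keeping track of the location of the maximum.

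We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, and $B_r$ for the closed ball of radius $r$ about the origin. The total variation distance between the laws of two random elements is denoted by $\tv$. For $w\in\R^p$, let $M(w)=\max_jw_j$, let $J(w)$ be the smallest index attaining this maximum, and put
\[
 \mathcal N_\varepsilon(w)=\{j:w_j\ge M(w)-\varepsilon\}.
\]
The constants $C,c>0$ may change from line to line. In Sections 2 and 4 and in Appendix A.1 they are absolute.

Section 2 states the Gaussian approximation for maximizers, and Section 3 applies it to the maximum score estimator. The concentration inequalities and the proofs for Section 2 are in Section 4. The proofs for Section 3 are in Section 5, and those of three lemmas are left to the appendix.

\section{Main results}

Let $\Pi$ be a Poisson process on a measurable space $\Omega$ with finite intensity measure $\Lambda$. Let $f=(f_1,\dots,f_p):\Omega\to\{-1,0,1\}^p$ be measurable. Fix $0<b\le1\le\sigma$ with $b^2\Lambda(\Omega)\le\sigma^2$, and define
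\[
 W=b\int f\,d(\Pi-\Lambda),\qquad \rho(j,k)=\Var(W_j-W_k),\qquad L=\log(ep\sigma/b).
\]
Let $Z$ be a centred Gaussian vector with the same covariance matrix as $W$.

\begin{theorem}\label{thm:main}
Assume that $b^2L\le1$ and that $\rho(j,k)>0$ for $j\ne k$. Let $x\in\R^p$.
\begin{enumerate}
\item[(i)] If $\phi\in\R^p$ satisfies $|\phi_j-\phi_k|\le\rho(j,k)$ for all $j,k$, then
\[
 \bigl|\E\phi_{J(x+W)}-\E\phi_{J(x+Z)}\bigr|\le Cb\sigma L^{7/2}.
\]
\item[(ii)] For every $\varepsilon\ge b$,
\[
 \E\max_{j,k\in\mathcal N_\varepsilon(x+W)}\rho(j,k)\le C(\varepsilon^2+\varepsilon\sigma L^{3/2}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the application, $\rho$ is comparable to the distance between parameter values, so (i) is a Wasserstein bound for the location of the maximum. It is linear in the jump size $b$. The drift $x$ is arbitrary, and no condition is placed on the eigenvalues of the covariance matrix.
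\end{remark}

The next result allows the covariance of the Gaussian vector to be changed.

\begin{proposition}\label{prop:gauss}
Let $Z\sim N(0,\Sigma)$ and $Z'\sim N(0,\Sigma')$ in $\R^p$, where $(1-\delta)\Sigma\preccurlyeq\Sigma'\preccurlyeq(1+\delta)\Sigma$ and $\delta\le1/2$. Then, for every $x\in\R^p$,
\[
 \tv\bigl(J(x+Z),J(x+Z')\bigr)\le2\delta\log p.
\]
\end{proposition}

\section{Applications}

\subsection{The maximum score estimator}

Put $T=U+\ip{X}{\theta_0}$. We impose three conditions.
\begin{enumerate}
\item[(M1)] $T\,\E(Y\mid T,X)\ge0$ and $\|X\|\le c_1$ almost surely.
\item[(M2)] For some $t_1>0$ and $y=\pm1$, the measure $\Pp(T\in dt,\,Y=y\mid X=x)$ has a density $q_y(t\mid x)$ on $[-t_1,t_1]$, and
\[
 \bigl|q_y(t\mid x)-w(x)\{1+a_y(x)t\}\bigr|\le c_2w(x)t^2 .
\]
Here $w\ge0$, $a_1$ and $a_{-1}$ are bounded measurable functions.
\item[(M3)] The matrix $V=\E[w(X)\{a_1(X)-a_{-1}(X)\}XX^\top]$ is positive definite.
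\end{enumerate}

\begin{remark}
The first part of (M1) is Manski's conditional median restriction. Given (M1), condition (M2) holds if $q_1$ and $q_{-1}$ are bounded away from zero near $t=0$ and are bounded there together with their first two $t$-derivatives. The vector $X$ may contain an intercept and discrete components.
\end{remark}

Let $G$ be a continuous centred Gaussian field on $\R^d$ with $G(0)=0$ and
\[
 \E\{G(s)-G(s')\}^2=2\,\E\{w(X)|\ip{X}{s-s'}|\}.
\]
By (M3), the right side is at least $c\|s-s'\|$. Define $\mathcal Z(s)=G(s)-s^\top Vs/2$. Almost surely, $\mathcal Z(s)\to-\infty$ as $\|s\|\to\infty$ and $\mathcal Z$ has a unique maximizer $s^*$; see \cite[Lemmas 2.5 and 2.6]{KP}.

The \emph{centre} of a nonempty bounded set is the centre of the smallest closed axis-parallel box containing it. Let $\bar\theta_n$ be the centre of the set of all maximizers of \eqref{eq:score} over $\R^d$, with $\bar\theta_n=0$ if this set is unbounded.

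\begin{theorem}\label{thm:score}
Assume (M1)--(M3), and let $\hat\theta_n$ be any measurable maximizer of \eqref{eq:score}. For all $n\ge2$,
\begin{equation}\label{eq:tv}
 \tv\bigl(n^{1/3}(\bar\theta_n-\theta_0),s^*\bigr)\le Cn^{-1/3}(\log n)^c
\end{equation}
and
\begin{equation}\label{eq:convex}
 \sup_A\bigl|\Pp\bigl(n^{1/3}(\hat\theta_n-\theta_0)\in A\bigr)-\Pp(s^*\in A)\bigr|\le Cn^{-1/3}(\log n)^c,
\end{equation}
where $A$ ranges over the convex Borel subsets of $\R^d$. The exponent $c$ is absolute, and $C$ depends only on $d$ and the law of $(Y,T,X)$.
\end{theorem}

\subsection{Optimality of the rate}

\begin{proposition}\label{prop:lower}
There are two models with $d=1$ that satisfy (M1)--(M3) and have the following property. Let $\hat\theta_n$ be the smallest maximizer whenever the set of maximizers is bounded. Then, for every large $n$, the left side of \eqref{eq:convex} is at least $cn^{-1/3}$ in one of the two models.
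\end{proposition}

\begin{remark}
We do not know whether the logarithmic factor in Theorem \ref{thm:score} is necessary. We have not optimized its power or the dependence of $C$ on $d$.
\end{remark}

\section{Proofs of main results}

\subsection{Concentration inequalities for near ties}

After conditioning, Theorem \ref{thm:main} will reduce to a statement about sums with scalar multipliers. Let $0<b\le1\le\sigma$ and $L=\log(ep\sigma/b)$. Let $v_1,\dots,v_N\in\{-b,0,b\}^p$ with $Nb^2\le\sigma^2$. Let $\zeta_1,\dots,\zeta_N$ be i.i.d.\ with
\begin{equation}\label{eq:zeta}
 \E\zeta_1=0,\qquad\E\zeta_1^2=1,\qquad 1/2\le|\zeta_1|\le2,
\end{equation}
and let $g_1,\dots,g_N$ be independent standard normal variables, independent of the $\zeta_i$. For $x\in\R^p$ and $S\subset\{1,\dots,N\}$, put
\[
 W_S=x+\sum_{i\in S}g_iv_i+\sum_{i\notin S}\zeta_iv_i,\qquad D_S(j,k)=\sum_{i\in S}(v_{ij}-v_{ik})^2 .
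\]
We write $D$ for $D_{\{1,\dots,N\}}$, so that $D\le4\sigma^2$. All multipliers are sub-Gaussian with parameter $2$, and hence
\begin{equation}\label{eq:max}
 \E\|W_S-x\|_\infty\le C\sigma\sqrt L\qquad\text{for every }S.
\end{equation}
Let $S_t$ contain each index with probability $t$, independently of everything else.

With $\beta=1/(4b)$, define
\[
 F(w)=\frac1\beta\log\sum_je^{\beta w_j},\qquad\pi_j=\partial_jF,\qquad s_{jk}=\beta\pi_j\pi_k .
\]
The function $F$ is convex, and $(\pi_j)$ is a probability vector. Since $\log s_{jk}=\log\beta+\beta(w_j+w_k)-2\beta F$, the function $s_{jk}$ is log-concave and
\begin{equation}\label{eq:lip}
 |\log s_{jk}(w+yv_i)-\log s_{jk}(w)|\le|y|.
\end{equation}
For $\phi\in\R^p$, put $H=\sum_j\phi_j\pi_j$. Differentiation in a direction $v$ gives
\begin{equation}\label{eq:der}
 \partial_v^2F=\sum_{j<k}(v_j-v_k)^2s_{jk},\qquad
 \partial_vH=\sum_{j<k}(\phi_j-\phi_k)(v_j-v_k)s_{jk}.
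\end{equation}

The function $s_{jk}$ acts as a smoothed density of a tie between $j$ and $k$ at the maximum. The first inequality below bounds a weighted sum of these densities, and the second bounds the diameter of the set of near maximizers.

\begin{proposition}\label{prop:conc}
For $0\le t\le1$ and $\varepsilon\ge b$,
\begin{align}
 \E\sum_{j<k}D_{S_t}(j,k)\,s_{jk}(W_{S_t})&\le Ct\sigma\sqrt L,\label{eq:soft}\\
 \E\max_{j,k\in\mathcal N_\varepsilon(W_\emptyset)}D(j,k)&\le C(\varepsilon^2+\varepsilon\sigma L^{3/2}).\label{eq:hard}
\end{align}
\end{proposition}

These inequalities lead to the following replacement bound.

\begin{proposition}\label{prop:replace}
If $|\phi_j-\phi_k|\le D(j,k)+b^2L$ for all $j,k$, then
\[
 \Bigl|\E\phi_{J(W_\emptyset)}-\E H\Bigl(x+\sum_{i=1}^Ng_iv_i\Bigr)\Bigr|\le Cb\sigma L^{7/2}.
\]
\end{proposition}

Both propositions are proved in Subsection 4.3.

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:gauss}}

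\begin{proof}[Proof of Theorem \ref{thm:main}]
We halve the jump size by a conditional reflection. A related use of conditioning on extra copies of the summands appears in \cite{Zhi}.

Let $\omega_1,\dots,\omega_N$ be the points of a Poisson process with intensity $4\Lambda$, and let $A_i$ be independent Bernoulli variables with mean $1/4$. By thinning, we may take
\[
 W=b\sum_iA_if(\omega_i)-b\int f\,d\Lambda,
 \qquad\text{and we define}\qquad
 W'=b\sum_i(\tfrac12-A_i)f(\omega_i)-b\int f\,d\Lambda .
\]
The vector $W'$ is again a compensated Poisson integral of the form in Section 2. Its jump size is $b/2$, and it has jumps $bf/2$ with intensity $3\Lambda$ and $-bf/2$ with intensity $\Lambda$. It has the same covariance as $W$, and the same $\sigma$ is admissible.

Put $b'=\sqrt3\,b/4$, $v_i=b'f(\omega_i)$ and $\zeta_i=(4A_i-1)/\sqrt3$. Then
\[
 x+W=z+\sum_i\zeta_iv_i,\qquad x+W'=z-\sum_i\zeta_iv_i,
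\]
where $z$ depends only on the points $\omega_i$. Both $\zeta_i$ and $-\zeta_i$ satisfy \eqref{eq:zeta}.

Since $\sigma^2/b^2\ge L$, the Chernoff bound gives $N\le11\sigma^2/b^2$, and hence $Nb'^2\le4\sigma^2$, except with probability $e^{-4L}$. The variable $D(j,k)$ is a Poisson sum of terms in $[0,3b^2/4]$ with mean $3\rho(j,k)/4$. Therefore
\[
 \Pp\{D(j,k)<3\rho(j,k)/8\}\le\exp\{-\rho(j,k)/(8b^2)\}.
\]
Thus, outside an event of probability at most $(1+p^2)e^{-4L}$,
\[
 Nb'^2\le4\sigma^2\qquad\text{and}\qquad\rho(j,k)\le\tfrac83D(j,k)+32b^2L\quad\text{for all }j,k.
\]
As $\rho\le4\sigma^2$, the exceptional event contributes at most $Cb$ to the bounds below.

On its complement, condition on the points and use Subsection 4.1 with parameters $b'$ and $2\sigma$. Inequality \eqref{eq:hard} gives (ii). Next apply Proposition \ref{prop:replace} to $\phi/C$, once with the multipliers $\zeta_i$ and once with $-\zeta_i$. The Gaussian term is the same both times, so
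\[
 \bigl|\E\phi_{J(x+W)}-\E\phi_{J(x+W')}\bigr|\le Cb\sigma L^{7/2}.
\]

The hypotheses of the theorem remain valid for $W'$, so we may iterate. The errors add up to at most
\[
 C\sigma\sum_{l\ge0}2^{-l}b(L+l)^{7/2}\le Cb\sigma L^{7/2}.
\]
The iterates have a fixed covariance and jumps tending to zero, so they converge in distribution to $Z$. Since $\rho(j,k)>0$ for $j\ne k$, the map $J$ is almost surely continuous at $x+Z$. This proves (i).
\end{proof}

We now introduce a functional used in the remaining proofs. Let $g$ be standard normal in $\R^m$, and let $u\ge0$ satisfy $\E u(g)>0$ and grow at most exponentially. Define
\[
 Q(u)=\E\{(m-\|g\|^2)u(g)\}+2\,\frac{\|\E\{g\,u(g)\}\|^2}{\E u(g)} .
\]
For an indicator function, the first term is the total convex influence of \cite{DNS}, up to normalization. Let $\mu$ and $\Gamma$ be the mean and covariance matrix of the probability measure with density proportional to $u$ with respect to $N(0,I_m)$. Then
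\begin{equation}\label{eq:Q}
 Q(u)=\E u(g)\,\{\tr(I_m-\Gamma)+\|\mu\|^2\}.
\end{equation}
If $u$ is log-concave, then $\Gamma\preccurlyeq I_m$ by the Brascamp--Lieb inequality \cite{BL}, and so $Q(u)\ge0$. If $u\le\beta$, Jensen's inequality gives
\[
 e^{\|\mu\|^2}\le\frac{\E\{e^{\ip{\mu}{g}}u(g)\}}{\E u(g)}\le\frac{\beta e^{\|\mu\|^2/2}}{\E u(g)},
\]
that is,
\begin{equation}\label{eq:level}
 \|\mu\|^2\le2\log\{\beta/\E u(g)\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Write $\Sigma=AA^\top$ with $A$ of full column rank $m$. Then $\Sigma'=A(I_m+E)A^\top$ for a symmetric matrix $E$ of operator norm at most $\delta$. For $0\le t\le1$, the sets
\[
 K_{j,t}=\{z:J(x+A(I_m+tE)^{1/2}z)=j\},\qquad1\le j\le p,
\]
are convex and partition $\R^m$. Let $P_j(t)=\Pp(g\in K_{j,t})$, and discard the cells of probability zero. Put $E_t=(I_m+tE)^{-1}E$, which has norm at most $2\delta$. Differentiating the density of $N(0,I_m+tE)$ gives
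\[
 P_j'(t)=\tfrac12\E\{(g^\top E_tg-\tr E_t)\I_{K_{j,t}}(g)\}
 =\tfrac12P_j(t)\{\tr E_t(\Gamma_j-I_m)+\mu_j^\top E_t\mu_j\},
\]
where $\mu_j$ and $\Gamma_j$ correspond to $u=\I_{K_{j,t}}$. By \eqref{eq:Q} and $\Gamma_j\preccurlyeq I_m$, we have $|P_j'(t)|\le\delta Q(\I_{K_{j,t}})$.

The first terms in the definition of $Q$ sum to zero over a partition. Hence \eqref{eq:level} gives
\[
 \sum_j|P_j'(t)|\le4\delta\sum_jP_j(t)\log\frac1{P_j(t)}\le4\delta\log p.
\]
Integration over $t$ completes the proof.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:conc} and \ref{prop:replace}}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
For \eqref{eq:soft}, we follow the scheme of \cite{SZ} with the monotone vector field $\nabla F$. Let $\chi_i$ be the multiplier of $v_i$ in $W_{S_t}$, and put
\[
 \psi_i(y)=\E F(W_{S_t}-\chi_iv_i+yv_i).
\]
By \eqref{eq:lip} and \eqref{eq:der},
\[
 e^{-|y|}\psi_i''(0)\le\psi_i''(y)\le e^{|y|}\psi_i''(0).
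\]
The $\chi_i$ are independent and centred, so
\begin{align*}
 \E\ip{W_{S_t}-x}{\nabla F(W_{S_t})}&=\sum_i\E\bigl[\chi_i\{\psi_i'(\chi_i)-\psi_i'(0)\}\bigr]\\
 &\ge\sum_i\psi_i''(0)\,\E\{\chi_i^2e^{-|\chi_i|}\}\ge c\sum_i\psi_i''(0).
\end{align*}
The left side is at most $C\sigma\sqrt L$ by \eqref{eq:max}. On the other hand, the left side of \eqref{eq:soft} equals $t\sum_i\E\psi_i''(g_i)$, which is at most $Ct\sum_i\psi_i''(0)$. This proves \eqref{eq:soft}.

For \eqref{eq:hard}, we leave out a random set of summands instead of a single one. This is in the spirit of the resampling argument of \cite{AL}, which builds on \cite{Kan}. Write $W=W_\emptyset$, and let $\Delta$ be the maximum in \eqref{eq:hard}. Fix $r\ge512\varepsilon^2$ and put $\tau=256\varepsilon^2/r\le1/2$. Let $\eta_i$ be independent Bernoulli variables with mean $1-\tau$, and set
\[
 R=\sum_i\Bigl(\frac{\eta_i}{1-\tau}-1\Bigr)\zeta_iv_i,
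 \qquad\text{so that}\qquad
 W+R=x+\frac1{1-\tau}\sum_i\eta_i\zeta_iv_i.
\]
Given $\eta$, the omitted summands are centred and independent of the retained ones. Jensen's inequality therefore gives
\begin{equation}\label{eq:upper}
 \E M(W+R)\le\E M\Bigl(x+\frac{W-x}{1-\tau}\Bigr)\le\E M(W)+2\tau\,\E\|W-x\|_\infty .
\end{equation}

Now condition on $\zeta=(\zeta_i)$. The vector $R$ is centred, so $\E\{M(W+R)\mid\zeta\}\ge M(W)$. If $\Delta>r$, choose $j,k\in\mathcal N_\varepsilon(W)$ with $D(j,k)>r$. Then
\[
 \E\{M(W+R)\mid\zeta\}\ge M(W)-\varepsilon+\tfrac12\E\{|R_j-R_k|\mid\zeta\}.
\]
The variable $R_j-R_k$ is a sum of conditionally independent centred terms bounded by $4b$. Its conditional variance $\nu$ is at least $\tau r/4=64\varepsilon^2$, and its conditional fourth moment is at most $3\nu^2+16b^2\nu\le4\nu^2$. By H\"older's inequality,
\[
 \E\{|R_j-R_k|\mid\zeta\}\ge\sqrt\nu/2\ge4\varepsilon.
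\]
Hence $\E M(W+R)\ge\E M(W)+\varepsilon\,\Pp(\Delta>r)$. Together with \eqref{eq:max} and \eqref{eq:upper}, this gives
\[
 \Pp(\Delta>r)\le C\varepsilon\sigma\sqrt L/r.
\]
Integrating over $512\varepsilon^2\le r\le4\sigma^2$ proves \eqref{eq:hard}.
\end{proof}

The next lemma, proved in Appendix A.1, shows that $Q$ controls the cost of replacing one multiplier.

\begin{lemma}\label{lem:one}
Let $s:\R\to(0,\infty)$ be smooth, with $\log s$ concave and $1$-Lipschitz, and let $\Psi'=s$. If $\zeta_1$ satisfies \eqref{eq:zeta}, then
\[
 |\E\Psi(g_1)-\E\Psi(\zeta_1)|\le CQ(s).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:replace}]
Note first that $|\phi_j-\phi_k|\le5\sigma^2L$ for all $j,k$.

\emph{Step 1: smoothing.} Take $\varepsilon=12bL$. The indices outside $\mathcal N_\varepsilon(w)$ have total $\pi$-weight at most $pe^{-3L}$. By \eqref{eq:hard},
\begin{equation}\label{eq:smooth}
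 \E|H(W_\emptyset)-\phi_{J(W_\emptyset)}|\le Cb\sigma L^{5/2}.
\end{equation}

\emph{Step 2: random replacement.} We replace the summands in random order, as in \cite{DZ,CCKK22}. Let $\Phi(t)=\E H(W_{S_t})$ and $\mathcal H(S)=\E H(W_S)$. Then
\[
 \Phi'(t)=\sum_i\E\{\mathcal H(S_t\cup\{i\})-\mathcal H(S_t\setminus\{i\})\}
 =\frac1t\,\E\sum_{i\in S_t}\{\mathcal H(S_t)-\mathcal H(S_t\setminus\{i\})\}.
\]
Condition on $S=S_t$ and on $(\zeta_i)_{i\notin S}$. Let $\tilde s_{jk}$ and $\tilde F$ denote $s_{jk}(W_S)$ and $F(W_S)$, regarded as functions of $g=(g_i)_{i\in S}$. We write $\E_g$ for expectation over $g$.

Let $s_{jk,i}(y)$ be the expectation of $\tilde s_{jk}$ given $g_i=y$. This function is log-concave by Pr\'ekopa's theorem \cite{Pre}, and its logarithm is $1$-Lipschitz by \eqref{eq:lip}. By the definition of $Q$,
\[
 \sum_{i\in S}Q(s_{jk,i})=Q(\tilde s_{jk}),
\]
and all these terms are nonnegative. By \eqref{eq:der}, the expectation of $H(W_S)$ given $g_i=y$ has derivative
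\[
 \sum_{j<k}(\phi_j-\phi_k)(v_{ij}-v_{ik})s_{jk,i}(y).
\]
Applying Lemma \ref{lem:one} to each term, we obtain
\begin{equation}\label{eq:phi}
 |\Phi'(t)|\le\frac{Cb}t\,\E\sum_{j<k:\,D_S(j,k)>0}|\phi_j-\phi_k|\,Q(\tilde s_{jk}).
\end{equation}

\emph{Step 3: a second use of convexity.} By \eqref{eq:der}, the sum $\sum_{j<k}D_S(j,k)\tilde s_{jk}$ is the Laplacian $\triangle\tilde F$. Put $\mathcal L=\E_g\triangle\tilde F$. Gaussian integration by parts and the convexity of $\tilde F$ give
\[
 0\le\E_g\{g^\top(\nabla^2\tilde F)g\}=\mathcal L+\E_g\triangle^2\tilde F.
\]
Consequently,
\[
 \E_g\{(|S|-\|g\|^2)\triangle\tilde F\}=-\E_g\triangle^2\tilde F\le\mathcal L .
\]
This bounds the first part of $Q$. For the second part, use \eqref{eq:level} together with the inequality $y\log(\beta/y)\le6Ly+\beta e^{-6L}$ for $y>0$. With $t_0=b^3/\sigma^4$, the result is
\begin{equation}\label{eq:sumQ}
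 \sum_{j<k}D_S(j,k)Q(\tilde s_{jk})\le25L\mathcal L+4\beta e^{-6L}\sum_{j<k}D_S(j,k)\le25L\mathcal L+2t_0 .
\end{equation}
Moreover, $\mathcal L\le\sigma^2/b$ always, and $\E\mathcal L\le Ct\sigma\sqrt L$ by \eqref{eq:soft}.

\emph{Step 4: conclusion.} If $tD(j,k)\ge192b^2L$, the Chernoff bound gives
\[
 \Pp\{D_S(j,k)<tD(j,k)/2\}\le e^{-6L}.
\]
Also, $D_S(j,k)>0$ implies $D_S(j,k)\ge b^2$. Thus, outside an event of probability at most $p^2e^{-6L}$, every pair in \eqref{eq:phi} satisfies
\[
 |\phi_j-\phi_k|\le193L\,D_S(j,k)/t.
\]
On the exceptional event we use $|\phi_j-\phi_k|\le5\sigma^2L\,D_S(j,k)/b^2$ instead. By \eqref{eq:phi} and \eqref{eq:sumQ}, for $t\ge t_0$,
\[
 |\Phi'(t)|\le\frac{Cb}t\Bigl\{\frac Lt\bigl(t\sigma L^{3/2}+t_0\bigr)+p^2e^{-6L}\frac{\sigma^4L^2}{b^3}\Bigr\}\le\frac{Cb\sigma L^{5/2}}t .
\]
Finally, $\log(1/t_0)\le4L$ and
\[
 |\Phi(t_0)-\Phi(0)|\le5\sigma^2L\,\Pp(S_{t_0}\ne\emptyset)\le5\sigma^2LNt_0\le5bL.
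\]
Hence $|\Phi(1)-\Phi(0)|\le Cb\sigma L^{7/2}$, and the proposition follows from \eqref{eq:smooth}.
\end{proof}

\section{Proofs of other results}

\subsection{Proof of Theorem \ref{thm:score}}

We may assume that $n$ is large. In this subsection, $A\lesssim B$ means $A\le C(\log n)^cB$, with $C$ and $c$ as in the theorem. We compare the sample sizes $n$ and $8n$, and then sum a geometric series. Let
\[
 m\in\{n,8n\},\qquad b=m^{-1/3},\qquad R=\log n,\qquad K=3c_1R .
\]

For $\omega=(u,x,y)\in\R\times\R^d\times\{-1,1\}$ and $s\in\R^d$, define
\[
 f_s(\omega)=y\bigl(\I\{u+\ip xs\ge0\}-\I\{u\ge0\}\bigr).
\]
The \emph{score} of a point configuration is the function $s\mapsto\sum f_s(\omega)$, the sum being over its points. On $B_{3R}$, the score depends only on the points in $\Omega=\{|u|\le K\}$. Let $\xi$ and $\Delta$ be the centre and the diameter of the set of maximizers of the score over $B_{2R}$. Let $\mathcal E$ be the event that all maximizers over $B_{3R}$ lie in $B_R$.

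The sample of size $m$ defines the configuration $\Pi_m=\{(T_i/b,X_i,Y_i)\}_{i\le m}$. Up to an additive constant, its score at $s$ is the criterion \eqref{eq:score} at $\theta_0+bs$. Let $\Lambda_0$ be the measure $w(x)\,du\,\Pp(X\in dx)$ times counting measure in $y$. Let $\Pi$ be a Poisson process on the whole space with intensity
\[
 d\Lambda=b^{-2}e^{ba_y(x)u}\,d\Lambda_0 .
\]
The next two lemmas are proved in Appendix A.2.

\begin{lemma}\label{lem:loc}
With probability at least $1-1/n$, all maximizers over $\R^d$ of the score of $\Pi_m$ lie in $B_R$.
\end{lemma}

\begin{lemma}\label{lem:poi}
We have $\tv(\Pi_m\cap\Omega,\Pi\cap\Omega)\lesssim b$.
\end{lemma}

Unless stated otherwise, $\xi$, $\Delta$ and $\mathcal E$ now refer to $\Pi$. The two lemmas give
\begin{equation}\label{eq:reduce}
 \Pp(\mathcal E^c)\lesssim b,\qquad\tv\bigl(m^{1/3}(\bar\theta_m-\theta_0),\xi\bigr)\lesssim b .
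\end{equation}
Let $\mathcal G=n^{-2/3}\mathbb Z^d\cap B_{2R}$, and let $s_n^*$ be the maximizer of $\mathcal Z$ over $\mathcal G$. Neither depends on the choice of $m$.

\begin{lemma}\label{lem:wass}
We have $\E\Delta\lesssim b$. Moreover, $|\E\phi(\xi)-\E\phi(s_n^*)|\lesssim b$ uniformly over $1$-Lipschitz functions $\phi$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:main} on $\Omega$ to the functions $(f_s)_{s\in\mathcal G}$, with $\sigma^2=CK$. Then $L\le C\log n$. With $x_s=b\int f_s\,d\Lambda$, the vector $x+W$ is $b$ times the score on $\mathcal G$. Since $e^{ba_y(x)u}\ge1/2$ on $\Omega$, we have $\rho(s,s')\ge c\|s-s'\|$. Write $\hat s=J(x+W)\in\mathcal G$.

Every $s\in B_{2R}$ is within $\sqrt d\,n^{-2/3}$ of some $s'\in\mathcal G$. If $f_s(\omega)\ne f_{s'}(\omega)$, then
\[
 |u+\ip x{s'}|\le c_1\sqrt d\,n^{-2/3}.
\]
For fixed $s'$, the number of points of $\Pi$ satisfying this inequality is a Poisson variable with bounded mean. With probability at least $1-1/n$, all these numbers are at most $C\log n$. On that event, every maximizer over $B_{2R}$ is within $\sqrt d\,n^{-2/3}$ of $\mathcal N_\varepsilon(x+W)$, where $\varepsilon=Cb\log n$. Since $\Delta$ and $\|\xi-\hat s\|$ never exceed $CR$, Theorem \ref{thm:main}(ii) gives
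\[
 \E\Delta+\E\|\xi-\hat s\|\lesssim b .
\]
By Theorem \ref{thm:main}(i), $|\E\phi(\hat s)-\E\phi(J(x+Z))|\lesssim b$.

It remains to compare $J(x+Z)$ with $s_n^*$. The field $G$ can be realized as $G(s)=\mathbb B(f_s)$, where $\mathbb B$ is white noise with intensity $\Lambda_0$. The covariance of $Z$ is
\[
 \int f_sf_{s'}e^{ba_y(x)u}\,d\Lambda_0.
\]
Thus Proposition \ref{prop:gauss}, with $\delta=CbK$, allows us to replace $Z$ by $G|_{\mathcal G}$ at a total variation cost $\lesssim b$.

Direct integration shows that $\int f_s\,d\Lambda_0=0$ and $\int f_s\,a_y(x)u\,d\Lambda_0=-s^\top Vs/2$. Hence
\[
 x_s+\tfrac12s^\top Vs=\int f_s\,r\,d\Lambda_0,\qquad
 r(\omega)=\Bigl\{\frac{e^{ba_y(x)u}-1}b-a_y(x)u\Bigr\}\I_\Omega(\omega).
\]
By the Cameron--Martin formula, replacing the drift $x_s$ by $-s^\top Vs/2$ costs at most $\|r\|_{L^2(\Lambda_0)}\le CbK^{5/2}$ in total variation. Since $\mathcal G$ has diameter at most $4R$, the lemma follows.
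\end{proof}

To pass from Lipschitz functions to sets, we use the fact that a translation of $\xi$ amounts to a change of measure. A qualitative use of this fact for the Gaussian limit appears in \cite{CCJN}. Part (ii) below is a concentration inequality for a shell of random width, as in \cite{SZ}.

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item[(i)] For every Borel set $A$ there is a function $\phi_A$, the same for both values of $m$, whose Lipschitz constant is $\lesssim1$ and which satisfies $|\Pp(\xi\in A)-\E\phi_A(\xi)|\lesssim b$.
\item[(ii)] For every convex set $A$, we have $\Pp\{\dist(\xi,\partial A)\le\sqrt d\,\Delta\}\lesssim b$.
\end{enumerate}
The bounds are uniform in $A$.
\end{lemma}

\begin{proof}
Let $\lambda=(\log n)^{-2}$ and $\|h\|\le\lambda$. Move each point $(u,x,y)$ of $\Pi$ to $(u-\ip xh,x,y)$. Up to an additive constant, the new score at $s$ is the old score at $s-h$. On $\mathcal E$, the pair $(\xi,\Delta)$ therefore becomes $(\xi+h,\Delta)$.

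The new configuration is a Poisson process with intensity $e^{k_h}d\Lambda$, where $k_h(\omega)=ba_y(x)\ip xh$. On $\Omega$, its law has density
\[
 \ell_h=\exp\Bigl\{\int_\Omega k_h\,d\Pi-\int_\Omega(e^{k_h}-1)\,d\Lambda\Bigr\}
\]
with respect to the law of $\Pi$. Thus, for measurable $\Psi$ with values in $[0,1]$,
\begin{equation}\label{eq:tilt}
 \bigl|\E\Psi(\xi+h,\Delta)-\E\{\Psi(\xi,\Delta)\ell_h\}\bigr|\le\Pp(\mathcal E^c).
\end{equation}

Note that $|k_h|\le Cb\lambda$ and $\int_\Omega k_h^2\,d\Lambda\le CK\lambda^2$. The formula for $\ell_{zh}$ defines an entire function of $z\in\mathbb C$. For $|z|\le3$, the exponential formula for Poisson processes gives
\begin{equation}\label{eq:entire}
 \E|\ell_{zh}|=\exp\int_\Omega e^{k_h\operatorname{Re}z}\{1-\cos(k_h\operatorname{Im}z)\}\,d\Lambda\le C .
\end{equation}
The same formula gives $\E\ell_h^{-R}\le\exp(CR^2K\lambda^2)\le C$. By Markov's inequality,
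\begin{equation}\label{eq:lowerLR}
 \Pp(\ell_h<e^{-1})\le C/n .
\end{equation}
Let $\eta$ be uniform on $B_1$ and independent of $\Pi$.

(i) The function $\Theta(z)=\E\{\I_A(\xi)\ell_{z\lambda\eta}\}$ is entire, and $\Theta(0)=\Pp(\xi\in A)$. By \eqref{eq:entire}, it is bounded by $C$ on $|z|\le3$. Let $k$ be the smallest even integer with $k\ge\log n$. By Cauchy's estimates, $\Theta$ is within $C3^{-k}\le C/n$ of a polynomial of degree less than $k$ on $[-1,1]$.

Let $r_1,\dots,r_k$ be the zeros of the Chebyshev polynomial $T_k$. They satisfy $1/k\le|r_j|\le1$ and $|T_k'(r_j)|\ge k$. By Lagrange interpolation, every polynomial $P$ of degree less than $k$ satisfies
\[
 P(0)=\sum_j\alpha_jP(r_j),\qquad\alpha_j=-\frac{T_k(0)}{r_jT_k'(r_j)},\qquad|\alpha_j|\le1 .
\]
It follows that $|\Theta(0)-\sum_j\alpha_j\Theta(r_j)|\le Ck/n$. Now define
\[
 \phi_A(s)=\sum_j\alpha_j\Pp(s+r_j\lambda\eta\in A).
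\]
Its Lipschitz constant is at most $Ck^2/\lambda$. By \eqref{eq:tilt} and \eqref{eq:reduce},
\[
 |\Pp(\xi\in A)-\E\phi_A(\xi)|\le Ck/n+k\,\Pp(\mathcal E^c)\lesssim b .
\]

(ii) Apply \eqref{eq:tilt} to the indicator of the event in question, and use \eqref{eq:lowerLR}. This gives
\[
 \Pp\{\dist(\xi,\partial A)\le\sqrt d\,\Delta\}
 \le e\,\Pp\{\dist(\xi+h,\partial A)\le\sqrt d\,\Delta\}+e\,\Pp(\mathcal E^c)+C/n .
\]
We average this inequality over $h=\lambda\eta$. The $\varepsilon$-neighbourhood of the boundary of a convex set has standard Gaussian measure at most $2\sqrt d\,\varepsilon$; see \cite[Proposition 2.5]{CF}. The density of $\eta$ is at most a constant times the Gaussian density. Conditioning on $\Pi$, we see that the averaged probability on the right is at most $C\,\E\Delta/\lambda$. This is $\lesssim b$ by Lemma \ref{lem:wass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:score}]
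Write $\bar s_n=n^{1/3}(\bar\theta_n-\theta_0)$. By \eqref{eq:reduce} and Lemmas \ref{lem:wass} and \ref{lem:shift}(i),
\[
 |\Pp(\bar s_m\in A)-\E\phi_A(s_n^*)|\lesssim n^{-1/3},\qquad m\in\{n,8n\},
\]
uniformly over Borel sets $A$. Therefore
\[
 \tv(\bar s_n,\bar s_{8n})\lesssim n^{-1/3}.
\]
The field $\mathcal Z$ is continuous, tends to $-\infty$ and has a unique maximizer, so $s_n^*\to s^*$ almost surely. By \eqref{eq:reduce} and Lemma \ref{lem:wass}, $\bar s_n$ converges in distribution to $s^*$. Total variation distance is lower semicontinuous under weak convergence, so
\[
 \tv(\bar s_n,s^*)\le\sum_{l\ge0}\tv(\bar s_{8^ln},\bar s_{8^{l+1}n})\lesssim n^{-1/3}.
\]
This proves \eqref{eq:tv}.

For \eqref{eq:convex}, take $m=n$ and evaluate $\xi$ and $\Delta$ at the sample configuration $\Pi_n$. On the event of Lemma \ref{lem:loc}, we have $\bar s_n=\xi$ and
\[
 \|n^{1/3}(\hat\theta_n-\theta_0)-\xi\|\le\sqrt d\,\Delta.
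\]
If exactly one of these two points lies in $A$, then $\dist(\xi,\partial A)\le\sqrt d\,\Delta$. By Lemmas \ref{lem:poi} and \ref{lem:shift}(ii), this has probability $\lesssim n^{-1/3}$ when $A$ is convex. Thus \eqref{eq:convex} follows from \eqref{eq:tv}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Take $X\equiv1$ and $\theta_0=0$. In the first model, $T$ is uniform on $[-1/4,1/4]$ and $\Pp(Y=1\mid T)=(1+T)/2$. Then $w=1$ and $a_y=y$. In the second model, $T$ is replaced by $T+T^2$. This transformation is increasing and preserves signs, and it gives $w=1$ and $a_y=y-2$. Both models satisfy (M1)--(M3), and they have the same limit $s^*$.

Construct both models from the same sample, and denote the estimators by $\hat\theta_n$ and $\hat\theta_n'$. By Lemma \ref{lem:loc}, the sets of maximizers are bounded with probability at least $1-2/n$. In that case $\hat\theta_n=-T_i$ for some $i$, and $\hat\theta_n'=\hat\theta_n-\hat\theta_n^2$. With $b=n^{-1/3}$, it follows that
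\[
 \bigl|\Pp(\hat\theta_n/b\le1)-\Pp(\hat\theta_n'/b\le1-b)\bigr|\le2/n .
\]
The sum of the two approximation errors is therefore at least
\[
 \Pp(1-b<s^*\le1)-2/n.
\]
Here $s^*$ is a multiple of Chernoff's variable, which has a positive continuous density \cite{Gro}. The last expression is thus at least $cb$ for large $n$. \qed

\appendix
\section{Proofs of some lemmas}

\subsection{Proof of Lemma \ref{lem:one}}

Write $g=g_1$, and normalize $s$ so that $\E s(g)=1$. The Lipschitz condition then gives $ce^{-|y|}\le s(y)\le Ce^{|y|}$. Let $\nu$ be the law with density $s$ with respect to $N(0,1)$. Denote its mean by $\mu$ and its variance by $1-\delta$, so that $Q(s)=\delta+\mu^2$. Integration by parts gives $\mu=\int(\log s)'\,d\nu$, and hence $|\mu|\le1$. Put
\[
 \kappa=(\log s)'(\mu),\qquad s_0(y)=s(\mu)e^{\kappa(y-\mu)},\qquad B=\log(s_0/s).
\]
Then $|\kappa|\le1$, and $B$ is convex and nonnegative with $B(\mu)=0$. Another integration by parts, followed by convexity, gives
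\[
 \delta=\int(y-\mu)B'(y)\,d\nu\ge\int B\,d\nu .
\]
A convex function is at most its average over any interval centred at the point of evaluation. Hence
\[
 \sup_{|y|\le4}B(y)\le\int_{-5}^5B(y)\,dy\le C\delta,
\]
and so
\begin{equation}\label{eq:local}
 0\le s_0-s\le s_0B\le C\delta\qquad\text{on }[-4,4].
\end{equation}

To control the tails, let $P(y)=(y-\mu)(y-\kappa)-1$. The measure with density $s_0$ with respect to $N(0,1)$ is proportional to $N(\kappa,1)$. Thus $\E\{s_0(g)P(g)\}=0$, while $\E\{s(g)P(g)\}=-\delta$. Since $P(y)\ge1+|y|$ for $|y|\ge4$, these identities and \eqref{eq:local} give
\begin{equation}\label{eq:global}
 \E\{(1+|g|)(s_0-s)(g)\}\le C\delta .
\end{equation}
In particular,
\[
 |\mu-\kappa|=|\E\{(g-\kappa)(s-s_0)(g)\}|\le C\delta,
\]
and therefore $\kappa^2\le CQ(s)$.

The affine function $s_1(y)=s_0(0)(1+\kappa y)$ satisfies $|s_0(y)-s_1(y)|\le C\kappa^2y^2e^{|y|}$. With \eqref{eq:local} and \eqref{eq:global}, this yields
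\[
 \sup_{|y|\le2}|s(y)-s_1(y)|+\E|s(g)-s_1(g)|\le CQ(s).
\]
The function $\Psi(0)+\int_0^ys_1$ is a polynomial of degree at most two, so it has the same expectation at $g$ and at $\zeta_1$. The remainder $\int_0^y(s-s_1)$ is at most $CQ(s)$ in absolute value for $|y|\le2$. Its absolute expectation at $g$ is at most
\[
 \int|s(y)-s_1(y)|\,\Pp(g>|y|)\,dy\le C\,\E|s(g)-s_1(g)|\le CQ(s).
\]
This proves the lemma. \qed

\subsection{Proofs of Lemmas \ref{lem:loc} and \ref{lem:poi}}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
For $h\in\R^d$, let $e_h=Y(\I\{T+\ip Xh\ge0\}-\I\{T\ge0\})$ and $r=\min(\|h\|,1)$. By (M1), $-\E e_h$ is nondecreasing along each ray from the origin. By (M2), it equals $h^\top Vh/2+O(\|h\|^3)$ near the origin. Hence $-\E e_h\ge cr^2$ by (M3). Conditions (M1) and (M2) also give $\E e_h^2\le Cr$.

The sets $\{e_h=1\}$ and $\{e_h=-1\}$ form a Vapnik--Chervonenkis class. For such a class, the relative deviation inequality \cite[Theorem 5.1]{BBL} shows that, with probability at least $1-1/m$, the empirical frequency of every set $A$ in the class differs from $\Pp(A)$ by at most
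\[
 C\bigl\{(\Pp(A)\log m/m)^{1/2}+\log m/m\bigr\}.
\]
If $\theta_0+h$ is a maximizer, the empirical mean of $e_h$ is nonnegative. On the above event, it follows that
\[
 cr^2\le C\bigl\{(r\log m/m)^{1/2}+\log m/m\bigr\}.
\]
Thus $r\le Cb(\log m)^{1/3}$, and so $\|h\|\le bR$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poi}]
Each point of $\Pi_m$ falls in $\Omega$ with probability $q\le CbK$. The binomial law with parameters $m$ and $q$ is within $q$ of the Poisson law with mean $mq$ in total variation \cite{BH}. Hence $\Pi_m\cap\Omega$ is within $q$ of a Poisson process with the same mean measure.

With respect to $du\,\Pp(X\in dx)$ and counting measure in $y$, this mean measure and $\Lambda$ have densities
\[
 \lambda_1=b^{-2}q_y(bu\mid x),\qquad\lambda_2=b^{-2}w(x)e^{ba_y(x)u}.
\]
The Hellinger affinity of the two Poisson processes is $\exp(-\|\sqrt{\lambda_1}-\sqrt{\lambda_2}\|_2^2/2)$. Their total variation distance is therefore at most $\|\sqrt{\lambda_1}-\sqrt{\lambda_2}\|_2$. By (M2), on $\Omega$ we have
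\[
 |\lambda_1-\lambda_2|\le Cw(x)u^2,\qquad\lambda_2\ge b^{-2}w(x)/2.
\]
Thus $(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2\le Cb^2w(x)u^4$, and the norm is at most $CbK^{5/2}$.
\end{proof}

\end{document}
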